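\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\mathsf u}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Univalent Polynomials, Corners and Extreme Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider univalent maps of the exterior disc whose boundary tangent direction is prescribed by a Blaschke product of degree $d-1$. For the product $z^{d-1}$ these maps form the class $\Sigma_d^*$. We show that each such class is a real-analytic manifold with corners, and that its members are exactly the solutions of certain explicit linear systems. Its vertices are classified by triangulations and are exactly its locally extreme points. This extends the classification of Suffridge polynomials by Lazebnik, Makarov and Mukherjee. We then answer their question about global extremality in the negative: for every large $d$, some Suffridge polynomial is not an extreme point of $\Sigma_d^*$.
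\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\Sigma$ be the class of univalent maps $f(z)=z+\sum_{n\ge1}a_nz^{-n}$ of $\D^*=\widehat\C\setminus\overline\D$. Let $\Sigma_d^*\subset\Sigma$ be given by $a_d=-1/d$ and $a_n=0$ for $n>d$. For $f\in\Sigma_d^*$, the image of the unit circle $\T$ has $d+1$ cusps and at most $d-2$ double points. If it has $d-2$, then $f$ is a \emph{Suffridge polynomial}. Building on \cite{Su}, Lee and Makarov \cite{LM} proved that every extreme point of $\Sigma_d^*$ is a Suffridge polynomial. Here \emph{extreme} means not a proper convex combination of two distinct members of the class.

Lazebnik, Makarov and Mukherjee \cite{LMM1} classified the Suffridge polynomials. Up to rotation, they correspond bijectively to bi-angled trees with $d-1$ vertices, which are the trees dual to triangulations of a $(d+1)$-gon. They also correspond to anti-polynomials of degree $d$ with $d-1$ distinct fixed critical points. Later, $\Sigma_d^*$ was shown to be homeomorphic to the closure of a Bers slice \cite{LMM2}, and a proof of the classification by David surgery was given in \cite[\S12]{LMMN}. See \cite{LyM} for a survey. All of these arguments rest on the dynamics of Schwarz reflections.

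The converse of the Lee--Makarov theorem was left open in \cite[\S2.4]{LMM1}: \emph{is every Suffridge polynomial an extreme point of $\Sigma_d^*$?} A positive answer would make the classification a list of the extreme points. It would also parallel the theorem of Springer and Hamilton \cite{Ha} that the extreme points of $\Sigma$ are the maps omitting a set of zero area.

\subsection{Overview and Statement of Main Results}
Let $d\ge2$, and let $B$ be a finite Blaschke product of degree $d-1$. Denote by $V(B)$ the set of maps $f(z)=z+O(1/z)$, holomorphic near $\{1\le|z|<\infty\}$, such that
\[
B(z)\,(zf'(z))^2\ge0\qquad(z\in\T).
\]
This is a real affine space of dimension $d-2$. Put $\Sigma(B)=\Sigma\cap V(B)$. Then $\Sigma(z^{d-1})=\Sigma_d^*$. For general $B$ the maps in $\Sigma(B)$ need not be rational, and no Schwarz reflection is available.

A \emph{chord} is a segment joining distinct points $z,z'\in\T$ with $B(z)=B(z')$. A \emph{chord system} consists of $d-2$ non-crossing chords, possibly with common endpoints, such that each of the $d-1$ regions into which they cut $\D$ contains an arc of $\T$ in its boundary. A map $f$ is \emph{balanced} on a chord if $B(z)(f(z')-f(z))^2\le0$. This is one real linear condition. For $f\in V(B)$ it says that the tangent lines at $f(z)$ and $f(z')$ coincide.

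\begin{thmx}\label{A}
Let $B$ be a Blaschke product of degree $d-1\ge1$.
\begin{enumerate}
\item For every chord system, exactly one $f\in V(B)$ is balanced on all its chords. This map is univalent, and every member of $\Sigma(B)$ arises in this way.
\item $\Sigma(B)$ is a compact real-analytic manifold with corners, of dimension $d-2$. The corners of codimension $j$ consist of the maps with $j$ double points.
\item The \emph{vertices} of $\Sigma(B)$, that is, the maps with $d-2$ double points, correspond bijectively to the triangulations of a labelled $(d+1)$-gon.
\item At each vertex, some linear functional has a strict local minimum on $\Sigma(B)$. Every other point is the midpoint of a nontrivial segment contained in $\Sigma(B)$.
\end{enumerate}
\end{thmx}

For $B=z^{d-1}$, part (3) is the classification of \cite{LMM1}, which we use as a base case, and the second half of (4) is due to \cite{LM}. By (4), the Suffridge polynomials are exactly the locally extreme points of $\Sigma_d^*$. Our second theorem shows that the word ``locally'' cannot be removed.

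\begin{thmx}\label{B}
Let $\mathcal U$ be a nonempty open subset of $\Sigma$, in the topology of locally uniform convergence. For every sufficiently large $d$, the set $\mathcal U\cap\Sigma_d^*$ contains a Suffridge polynomial that is not an extreme point of $\Sigma_d^*$. It also contains one that is.
\end{thmx}

The proof gives no explicit degree, and we do not treat the analogous question for the bounded class $S_d^*$.

\subsection{Discussion of Proof Methods}
We describe boundary curves by their support functions. Such curves are the (multi)hedgehogs of \cite{LLR}. The formulas for their winding number and area in Section~\ref{prelim}, and the use of Wirtinger's inequality, come from that theory; see \cite{MM}. The balancing condition appears in \cite[\S3]{LM}, and chord systems are a version of the pseudo-triangulations of \cite{PV}. The main point of Section~\ref{vert} is that a balanced triangle never has negative winding number. This gives both transversality and univalence.

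For Theorem~\ref{B}, Section~\ref{large} constructs Suffridge polynomials of large degree that omit a triangle $T$ of definite size. Their images contain a pocket $H$ with a very narrow entrance. Section~\ref{sect} develops an approximation theory for balanced perturbations, on the sphere and on a double cover. The double cover is suggested by Brickman's square-root decomposition \cite{Br}, and the compactness argument is in the spirit of \cite{Sc}. In Section~\ref{nonext} we find a perturbation that, with one sign, carries the pocket into $T$ along a thin channel. With the other sign it shrinks the pocket almost to a point. Both perturbed maps are univalent.

\section{Preliminaries}\label{prelim}

This section sets up support functions, records the basic properties of $\Sigma(B)$, and introduces a model map.

\smallskip\noindent\textbf{Notation.} Throughout, $N=d-1$, $\HH$ is the upper half-plane, and $|E|$ is area. For $u=\lambda z+\sum_{n\ge0}a_nz^{-n}$ we put $\|u\|^2=\pi\sum n|a_n|^2$. We parametrize $\T$ clockwise by $\theta\in\R/N\pi\Z$, where $B=e^{-2i\theta}$. A dot denotes $\partial_\theta$. The \emph{length} of a subset of $\T$ is its $\theta$-measure.

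\subsection{Hedgehogs}
Write a smooth function on $\T$ as $u=e^{i\theta}(h+i\tau)$ with $h,\tau$ real. We call $h$ its \emph{support function}, and
\[
m(u)=\re(e^{-i\theta}\dot u)=\dot h-\tau
\]
its \emph{defect}. If $m(u)=0$, then $u$ is a \emph{hedgehog}, and $\dot u=ie^{i\theta}\rho$ with $\rho=h+\ddot h$. The condition defining $V(B)$ says that $f|_\T$ is a hedgehog. The hedgehog with the same support function as $u$ is
\begin{equation}\label{proj}
\cP u=e^{i\theta}(h+i\dot h)=u+\tfrac i2\big(\dot u+e^{2i\theta}\,\overline{\dot u}\big).
\end{equation}
For a chord $e=\{\theta,\theta'\}$ put $\ell_e(u)=\re\big(e^{-i\theta}(u(\theta')-u(\theta))\big)$, which is defined up to sign. Then $u$ is balanced on $e$ exactly when $\ell_e(u)=0$.

Let $c$ be a region cut out of $\D$ by non-crossing chords. Its arcs have total length $n\pi$ for an integer $n$. If $n=1$ we call $c$ a \emph{cell}; all regions of a chord system are cells. Extend $u$ linearly along chords. Let $\ind_c(u,w)$ be the winding number of $u(\partial c)$ about $w$, with $\partial c$ oriented counterclockwise. Let $Q_c(u)=\int\ind_c(u,w)\,dA(w)$ be the signed area. Statements about winding numbers refer to generic $w$.

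\begin{lem}\label{index}
Suppose that $u$ is balanced on the chords of $c$.
\begin{enumerate}
\item The support function $h_w$ of $u-w$ has at least $n+2\ind_c(u,w)$ zeros on the arcs of $c$, with equality for hedgehogs. Hence $\ind_c(\cP u,w)\ge\ind_c(u,w)$.
\item If $c$ is a cell and $u$ is a hedgehog, then $\ind_c(u,w)\ge0$.
\end{enumerate}
If in (2) one chord $e$ is allowed to be unbalanced, then $Q_c(u)\ge-|\ell_e(u)|\diam u(\partial c)$.
\end{lem}

\begin{proof}
Traverse $\partial c$ clockwise, continuing $\theta$ as a constant across chords. The curve $e^{-i\theta}(u-w)$ makes $n+2\ind_c$ clockwise half-turns. It meets the imaginary axis at the zeros of $h_w$, and never on a balanced chord. For a hedgehog it equals $h_w+i\dot h_w$, so every crossing is clockwise. This gives (1), and (2) follows from $1+2\ind_c\ge0$.

An unbalanced chord contributes at most one crossing, and only for $w$ in a strip of width $|\ell_e(u)|$. So $\ind_c\ge-1$ in this strip and $\ind_c\ge0$ elsewhere.
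\end{proof}

Given a chord system, define the \emph{energy} of a function on $\overline{\D^*}$ by
\[
\cE(u)=\int_{\D^*}|\nabla u|^2+\sum_c\int_c|u-w_c|^2\,d\theta .
\]
Here $\int_c$ is taken over the arcs of $c$, and $w_c$ is the mean of $u$ on them.

\begin{lem}\label{energy}
If $u$ is smooth on $\overline{\D^*}$, including at $\infty$, and is balanced on a chord system, then
\[
\cE(u)\le C\Big(\int_{\D^*}|\bar\partial u|^2+\int m(u)^2\,d\theta\Big)
\]
with an absolute constant $C$. A hedgehog balanced on the chords of a cell $c$ satisfies
\begin{equation}\label{wirt}
\int_c|u-w_c|^2\,d\theta\le6\,Q_c(u).
\end{equation}
\end{lem}

\begin{proof}
We have $\im(\bar u\,du)=(h^2+\tau^2)\,d\theta+h\,d\tau-\tau\,dh$, and $h$ is continuous across balanced chords. Integration by parts gives
\[
Q_c(u)=\tfrac12\int_c(\dot h^2-h^2-m^2)\,d\theta .
\]
On a cell, $h$ is a $\pi$-antiperiodic function. Its first harmonic is the support function of a constant, and the other harmonics have order at least $3$. Therefore
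\[
\int_c|u-w_c|^2\le3\int_c(\dot h^2-h^2+m^2).
\]
Finally, $\sum_cQ_c(u)=\int_{\D^*}(|\bar\partial u|^2-|\partial u|^2)$ by Stokes' theorem. These three relations give both claims.
\end{proof}

\begin{lem}\label{sample}
Let $u$ be a hedgehog on $[-M\pi,M\pi]$, $M\in\mathbb N$, with $u(\pi/2)=u(-\pi/2)$. Suppose that $y_j=\re u(j\pi)$ satisfies $y_1\ge\dots\ge y_M$ and $y_{-1}\ge\dots\ge y_{-M}$. Close the curve by a path that misses the vertical line through $w$, and orient it by decreasing $\theta$. Then its winding number about $w$ is at least $-1$. It is at least $0$ if $\re w<y_{\pm M}$.
\end{lem}

\begin{proof}
We have $h_w(j\pi)=(-1)^j(y_j-\re w)$ and $h_w(\pi/2)=-h_w(-\pi/2)$. So $h_w$ has at least $2M-k$ zeros, where $k\le2$ counts the sign changes of $(y_j-\re w)_{j\ne0}$. Now count half-turns as in Lemma~\ref{index}.
\end{proof}

\subsection{The Space $\Sigma(B)$}
Write $B=\Pi/\Pi^*$, where $\Pi$ is a polynomial of degree $N$ with zeros in $\D$ and $\Pi^*(z)=z^N\overline{\Pi(1/\bar z)}$. By reflection, $f$ is a hedgehog exactly when $z^2\Pi f'$ is a self-dual polynomial of degree $N+2$. The normalization of $f$ fixes its two top coefficients. So $V(B)$ has dimension $N-1$; we denote its space of directions by $V_0$. The equality $\Sigma(z^N)=\Sigma_d^*$ follows from \cite[Lemma 2.6]{LM}.

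The set $\Sigma(B)$ is compact. Let $f\in\Sigma(B)$. By univalence and self-duality, $f'$ has $N+2$ simple zeros on $\T$, and these give ordinary cusps. Between cusps, $f(\D^*)$ is locally strictly convex. Univalence forces every multiple point of $f(\T)$ to be a tangency of exactly two regular arcs. So each double point defines a chord, and these chords are disjoint.

The regions cut out by these chords correspond to the components of $\C\setminus f(\overline{\D^*})$, which we call \emph{tiles}. A tile of length $n\pi$ is a Jordan domain with concave sides. By Gauss--Bonnet it has $n+2$ corners, all of angle zero. In particular there are at most $N-1$ double points, with equality exactly when all tiles are triangles.

\subsection{A Model with One Double Point}
Put
\[
R(\theta)=\frac1\theta+\frac{3/2}{\theta-\pi}+\frac{3/2}{\theta+\pi}=\frac{4\theta^2-\pi^2}{\theta(\theta^2-\pi^2)},
\qquad
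F=\cP(iR)=iR+\tfrac12(e^{2i\theta}-1)\dot R .
\]
The function $F$ is entire, and $F=4i/\theta+O(\theta^{-2})$ in $\overline\HH$. On $\R$ it is a hedgehog with support function $R\sin\theta$.

\begin{prop}\label{model}
$F$ maps $\HH$ univalently into $\{\re w>0\}$. It has no real zeros, and its only double point on $\R$ is $F(\pi/2)=F(-\pi/2)$.
\end{prop}

\begin{proof}
Since $R(\pm\pi/2)=0$ and $\dot R$ is even, $F(\pi/2)=F(-\pi/2)$. Also $\re F(\pm\pi)=3/2$, and $\re F(j\pi)=0$ for $|j|\ge2$. Lemma~\ref{sample} with $M\to\infty$ and the argument principle give the first claim. A real zero of $F$ would be a double zero of $R\sin\theta$, and there is none.

A double point $F(\theta)=F(\theta+k\pi)$ is a double zero of $\sin\theta\,(R(\theta+k\pi)-R(\theta))$. The second factor is $O(\theta^{-2})$. For $k\ge3$ it has six poles, hence at most four zeros. These lie one each in the four intervals $(j\pi,(j+1)\pi)$ whose endpoints are poles with residues of equal sign. For $k=2$ the same holds with four poles and two zeros. For $k=1$ there are four poles, and the double zero at $-\pi/2$ is the only zero.
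\end{proof}

We call this double point the \emph{neck}. The loop $F([-\pi/2,\pi/2])$ bounds a triangle $T$ disjoint from $F(\HH)$. We put $Z=\overline{F(\HH)}\cup T$.

\section{Vertices from Triangulations}\label{vert}

In this section we prove Theorem~\ref{A}. The first two propositions give part (1).

\begin{prop}\label{linear}
For every chord system, $u\mapsto(\ell_e(u))_e$ is an isomorphism $V_0\to\R^{N-1}$. The unique $f\in V(B)$ balanced on the system is univalent.
\end{prop}

\begin{proof}
An element of the kernel has zero energy by Lemma~\ref{energy}, so it vanishes. The two dimensions agree. The number of solutions of $f=w$ in $\D^*$ is $1-\sum_c\ind_c(f,w)$, which is at most $1$ by Lemma~\ref{index}.
\end{proof}

\begin{prop}\label{geod}
Every $f\in\Sigma(B)$ is balanced on a chord system that contains the chords of its double points. The system can be chosen so that its cells correspond to a subdivision of the tiles by segments.
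\end{prop}

\begin{proof}
Take a tile with at least four corners, and the shortest path in its closure between two non-adjacent corners. This path cannot follow the boundary through a third corner. So it contains a segment crossing the open tile, and this segment is tangent to the boundary at both ends. It therefore defines a chord on which $f$ is balanced.

The segment cuts the tile into two Jordan domains with $C^1$ concave sides and corners of angle zero. Both have positive length, since neither can be bounded by parallel segments alone. Repeat the construction in these domains. A new segment cannot be tangent at an interior point of an old one, so it again defines a chord. The process stops when every region has length $\pi$.
\end{proof}

Let $e=\{\theta_0,\theta_0+k\pi\}$ be a double point of $f$. For $g\in V(B)$ put
\[
j_g(\theta)=\pm\re\big(e^{-i\theta}(g(\theta+k\pi)-g(\theta))\big).
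\]
Then $j_f(\theta_0)=\dot j_f(\theta_0)=0$. The two velocities at the double point are opposite, so we can choose the sign to make
\[
\ddot j_f(\theta_0)=-|\rho(\theta_0)|-|\rho(\theta_0+k\pi)|<0 .
\]
For $g$ near $f$, let the \emph{gap} $\gamma_e(g)$ be the local maximum of $j_g$ near $\theta_0$. It is real-analytic in $g$, and
\begin{equation}\label{gap}
d\gamma_e|_f=\ell_e,\qquad\gamma_e(g)\ge\ell_e(g).
\end{equation}
The number $j_g(\theta)$ is the signed distance between parallel tangent lines to two convex arcs. So these arcs are disjoint, touch or cross according as $\gamma_e(g)$ is positive, zero or negative.

\begin{prop}\label{local}
Near $f\in\Sigma(B)$, the set $\Sigma(B)$ is given by the inequalities $\gamma_e\ge0$, where $e$ runs over the double points of $f$. The differentials $d\gamma_e$ are linearly independent.
\end{prop}

\begin{proof}
Independence follows from Propositions~\ref{linear} and~\ref{geod}. The inequalities are clearly necessary.

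For $g$ near $f$, the function $\rho_g$ changes sign at most once on each short interval $[\theta',\theta'']$, say at $\theta_1$. (If there is no sign change, take $\theta_1=\theta'$.) Then $\int_{\theta'}^{\theta''}\rho_g\sin(\theta-\theta_1)\,d\theta\ne0$, so $g(\theta')\ne g(\theta'')$. Hence, if all gaps are positive, $g$ is injective on $\T$ and therefore univalent. The case of vanishing gaps follows by taking limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Part (2) is Proposition~\ref{local}.

At a vertex $f$ the gaps are local coordinates. So $\sum_e\ell_e(g-f)\ge c\|g-f\|$ for nearby $g\in\Sigma(B)$, with $c>0$. If $f$ is not a vertex, take a nonzero $u\in V_0$ balanced at its double points. By \eqref{gap}, $f+tu\in\Sigma(B)$ for small $|t|$. This proves (4).

For (3), fix a continuous lift $\theta(t)$ along $z=e^{it}$, and use the branch of $\arg f'$ vanishing at $\infty$. The function $(t+\arg f'(e^{it})-\theta(t))/\pi$ is an integer between cusps and increases by one at each cusp. It labels the $d+1$ arcs of $f(\T)$ by $\Z/(d+1)$. Join two labels when their arcs have a double point in common. For a vertex, this gives a triangulation of the $(d+1)$-gon.

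Let $B=z^N$. By \cite[Theorem 4.1]{LMM1}, every triangulation occurs up to rotation. By the proof of \cite[Theorem 5.1]{LMM1}, every isomorphism between the trees of two Suffridge polynomials is induced by an affine map. Such a map is a rotation by a $(d+1)$-st root of unity \cite[\S2.4]{LMM1}, and conjugation by these rotations permutes the labels cyclically and simply transitively. So (3) holds for $z^N$.

Now join $z^N$ to $B$ by a path of Blaschke products. By Proposition~\ref{local}, whose proof allows $B$ to vary, and the implicit function theorem, every vertex continues uniquely along the path for a short time. A limit of vertices is a vertex, because each double point of the limit attracts at most one double point of the approximating maps. So the vertices form a finite covering of the path, and their triangulations are locally constant.
\end{proof}

\section{Suffridge Polynomials with a Large Tile}\label{large}

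From now on $B=z^N$. We do not distinguish $f\in\Sigma_d^*$ from $\lambda f+b$ with $\lambda>0$, $b\in\C$.

A \emph{frame} is a continuum $K$ with connected complement $U$ that consists of $Z$, the semicircle $\{|w+1|=1,\ \re w\ge-1\}$, and finitely many segments. The segments must avoid $0$, and must meet the other pieces only at their endpoints, at nonzero angles, and away from the cusps and the neck. Let $\Phi:\D^*\to U$ be the conformal map with $\Phi'(\infty)>0$. Let $z_0\in\T$ be the point corresponding to the approach to $0$ from within $\{|w+1|<1\}$. Then $\Phi$ is analytic at $z_0$. We write
\[
z=z_Ne^{-2i\theta/N},\qquad|\re\theta|\le N\pi/2,
\]
where $z_N$ is an $N$-th root of unity nearest to $z_0$. Thus $\D^*$ corresponds to $\im\theta>0$.

\begin{thm}\label{bigtile}
For every frame there are Suffridge polynomials $f=f_N$ such that, as $N\to\infty$,
\begin{equation}\label{conv}
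f=\Phi(z)+F(\theta)+o(1),\qquad\dot f=\dot F(\theta)+o(1),\qquad\int_\T|\dot f-\dot F|^2\,d\theta\to0 .
\end{equation}
The first two relations hold uniformly on bounded subsets of $\{|z|\ge1\}$. One tile of $f$ converges to $T$, and the diameters of all other tiles tend to zero uniformly.
\end{thm}

We first construct a map with these asymptotics that is not yet a vertex.

\begin{prop}\label{approx}
There are $f^\circ\in\Sigma_d^*$ satisfying \eqref{conv} with $f^\circ(\pi/2)=f^\circ(-\pi/2)$, such that the tiles other than the one over $[-\pi/2,\pi/2]$ have total area $O(\log^{-2}N)$.
\end{prop}

\begin{proof}
\emph{Construction.} Put $\kappa=N^{-1/20}$ and $G(z)=\Phi(z_0+(1+\kappa)(z-z_0))$. This map is holomorphic for $|z|>1-c\kappa$, apart from its pole at $\infty$. By Koebe's distortion theorem, $|G(z)-G(z')|\ge c\kappa^2|z-z'|$ on $\T$. Outside a fixed small neighbourhood of $z_0$, the values of $G$ on $\overline{\D^*}$ are at distance at least $c\kappa^2$ from $K$. Near $z_0$, the function $\re G|_\T$ is strictly concave, with maximum $0$ at $z_0$.

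Truncate the Laurent series of $G$ at degree $\sqrt N$. This changes $G$ and its first derivatives by less than any power of $1/N$, and we keep the name $G$. Define
\[
R_N=\frac1N\sum_{j=-1}^1x_j\cot\frac{\theta-j\pi}N,\qquad F_N=\cP(iR_N),\qquad f^\circ=\cP G+F_N,
\]
where $x_0=1$ and $x_{\pm1}$ are real. Expanding the cotangent gives
\[
F_N=\frac1N\sum_jx_j+\frac2N\sum_{n=1}^N\Big(1-\frac nN\Big)\Big(\sum_jx_je^{-2\pi ijn/N}\Big)e^{2in\theta/N}.
\]
With \eqref{proj}, this shows that $f^\circ\in V(z^N)$ up to normalization.

In the model, the poles at $\pm\pi$ with residue $1$ contribute $\pm\frac{32}{9\pi^2}-\frac{4i}{3\pi}$ to $F(\pi/2)-F(-\pi/2)$. These numbers are independent over $\R$. So we can choose $x_{\pm1}=3/2+O(N^{-1/2})$ such that $f^\circ(\pi/2)=f^\circ(-\pi/2)$. The relations \eqref{conv} follow from the formulas.

\emph{Univalence.} We show that $f^\circ(\T)$ has nonnegative winding number about a generic point $w$. Put $y_j=\re f^\circ(j\pi)$, which equals $\re G(j\pi)$ for $|j|\ge2$. Let $M$ be $\lfloor N^{3/4}\rfloor$ or twice this number. Then $y_{\pm M}\sim-c(M/N)^2$, so we can choose $M$ such that $\re w$ is not between $y_M$ and $y_{-M}$.

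Let $\Lambda_2$ be the curve $G+iR_N$ on $|\theta|\ge M\pi$, closed by a segment. There $\dot R_N=O(M^{-2})=o(\kappa^2/N)$, and near $z_0$ the curve is a graph over the imaginary axis. So $\Lambda_2$ is a positively oriented Jordan curve. Let $\Lambda_1$ be $f^\circ|_{[-M\pi,M\pi]}$, closed by two vertical segments and the same segment. The sum $\Lambda_1+\Lambda_2$ has the same support function as $f^\circ$. By the count in Lemma~\ref{index}, it suffices to show that
\[
\ind(\Lambda_1,w)+\ind(\Lambda_2,w)\ge0 .
\]

By Lemma~\ref{sample}, $\ind(\Lambda_1,w)\ge-1$. If equality holds, then $\re w>y_*:=\max y_{\pm M}$. In that case $w$ also lies in $Z'$, the $O(N^{-1/4})$-neighbourhood of $Z$ with its holes filled in, because $Z'\supset\Lambda_1$. The set $Z'\cap\{\re>y_*\}$ is connected and contains $Z$. It misses $\Lambda_2$, since $N^{-1/4}=o(\kappa^2)$. Hence $\ind(\Lambda_2,w)=1$.

\emph{Area.} We have $\|\cP G-G\|=O(N^{-1/4})$ and $\langle G,F_N\rangle=O(N^{-1/4})$. Comparing a Riemann sum with its integral gives $\|F_N\|^2=|F(\HH)|+O(N^{-1/4})$. The distinguished tile has area $|T|+O(N^{-1/4})$. By the area theorem, the other tiles have total area at most
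\[
|\Phi(\{1<|z|<1+2\kappa\})|+O(N^{-1/4}).
\]

We claim that a point of $U$ at distance $t<1$ from $K$ is within hyperbolic distance $O(t^{-1/2})$ of $\infty$. Integrating $ds/\operatorname{dist}(\cdot,K)$ gives $O(\log(1/t))$ at regular points and corners, $O(t^{-1/3})$ at an ordinary cusp, and $O(t^{-1/2})$ at the neck. Near $0$ we invert. In a horizontal strip,
\[
\frac1F=\frac1{4i}\Big(\theta+\frac{e^{2i\theta}-1}{2i}\Big)+O(1/\theta).
\]
So near $\infty$ the inverted domain consists of a half-plane and two half-strips. Each half-strip has one straight side and one side asymptotic, with derivatives, to a cycloid. A point at height $j$ in a half-strip is reached by a path of length $O(j+(tj^2)^{-1/3})$. This is $O(t^{-1/2})$, since $tj^2=O(1)$. The claim follows.

Therefore $\Phi(\{1<|z|<1+2\kappa\})$ lies within $O(\log^{-2}N)$ of $\partial K$. This set is connected and of finite length, which gives the bound.
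\end{proof}

\begin{proof}[Proof of Theorem~\ref{bigtile}]
For $u\in V_0$ and $k\ge1$, the Cauchy--Schwarz inequality and Parseval's identity give
\begin{equation}\label{bern}
\sup|u|\le C\sqrt{\log N}\,\|u\|,\qquad\sup|\partial_\theta^ku|\le C_k\|u\|,\qquad\int|\dot u|^2\,d\theta\le C\|u\|^2 .
\end{equation}
Let $\mathcal F$ be the compact set of $f\in\Sigma_d^*$ with $\|f-f^\circ\|\le(\log N)^{-1/2}$ that have a double point $e=\{\theta_0,\theta_0+\pi\}$ with $\theta_0$ near $-\pi/2$. Let $c_0$ be the cell cut off by $e$. Let $E(f)\ge0$ be the total area of the other tiles. Choose $f\in\mathcal F$ minimizing
\[
E(f)+\tfrac12\|f-f^\circ\|^2 .
\]
The minimum is $O(\log^{-2}N)$. So $\|f-f^\circ\|=O(1/\log N)$, and $f$ satisfies \eqref{conv} by \eqref{bern}. We show that $f$ is a vertex for large $N$.

Choose a chord system for $f$ as in Proposition~\ref{geod}, and let $c_1$ be the second cell adjacent to $e$. We first check that $\diam f(\partial c_1)\to0$. Since $Q_{c_1}(f)\le E(f)\to0$, inequality \eqref{wirt} shows that the turning of $f(\partial c_1)$ concentrates at one point. So any limit of these curves is a union of segments. A nondegenerate limit would contain a segment issuing from the neck and avoiding $U\cup F(\HH)\cup T$. No such segment exists.

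Let $y\in V_0$ satisfy $\ell_e(y)=1$ and be balanced on the other chords. By Lemma~\ref{index} and \eqref{bern},
\[
\|y\|^2=-\sum_cQ_c(y)\le2\diam y(\T)\le C\sqrt{\log N}\,\|y\| .
\]
Thus $\|y\|\le C\sqrt{\log N}$ and $\diam y(\T)\le C\log N$. Consider the quadratic form $\widetilde E=\sum_{c\ne c_0}Q_c$. Then $\widetilde E(f)=E(f)$ and $\widetilde E(y)=-\|y\|^2-Q_{c_0}(y)\le C\log N$. For all real $t$, Lemma~\ref{index} also gives
\[
\widetilde E(f+ty)\ge-|t|\big(\diam f(\partial c_1)+C|t|\log N\big).
\]
Taking $t=\pm(\log N)^{-3/2}$, we obtain
\begin{equation}\label{mult}
d\widetilde E_f(y)\to0,\qquad\text{and also}\qquad\langle f-f^\circ,y\rangle\to0 .
\end{equation}

Suppose that $f$ is not a vertex. Take $u\in V_0$ with $\|u\|=1$ that is balanced at all double points of $f$. The implicit function theorem gives a path $f_t=f+tu+b(t)y$ with $\gamma_e(f_t)=0$ and $b(0)=b'(0)=0$. By \eqref{bern}, $b''(0)$ is bounded independently of $N$. By \eqref{gap} and Proposition~\ref{local}, $f_t\in\mathcal F$ for small $|t|$.

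The double point of $f_t$ has moved by $O(t)$ along the two tangent arcs. So $E(f_t)-\widetilde E(f_t)$ is the signed area of a loop of size $O(t)\times O(t^2)$, and is $O(t^3)$. Moreover $\widetilde E(u)=-1-Q_{c_0}(u)\le-1$. By \eqref{mult}, the second derivative of the minimized function along $f_t$ is at most $-2+1+o(1)$ at $t=0$. This is a contradiction.

Finally, the tiles other than $c_0$ have area $o(1)$. By \eqref{conv}, a side of such a tile can have length bounded below only if its parameter interval converges to a nondegenerate interval of $\R$. By \eqref{wirt}, $F$ would be constant on that interval. So all these sides become short.
\end{proof}

\section{Balanced Deformations}\label{sect}

Fix a frame, and let $f=f_N$ be given by Theorem~\ref{bigtile}. We work on a surface $Y$ with a map $\hat f:\mathbf D\to Y$, in one of two settings.

In the first setting, $Y=\widehat\C$, $\mathbf D=\overline{\D^*}$ and $\hat f=f$.

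In the second, $J:Y\to\widehat\C$ is the double cover branched at two free endpoints $a_\pm$ of segments of $K$. The cusp parameters of $f$ become dense in $\T$, since $\frac1N\log f'\to0$ in $\D^*$. So we can choose cusps whose parameters tend to $\Phi^{-1}(a_\pm)$, and affine maps $A_N\to\mathrm{id}$ sending these cusps to $a_\pm$. We let $\mathbf D$ be two copies of $\overline{\D^*}$, and let $\hat f$ consist of the two lifts of $A_N\circ f$. Each chosen cusp lifts to a double point, whose chord joins the two copies of its parameter. There are then $2N$ double points and $2N$ triangular tiles, each of length $\pi$.

Lemmas~\ref{index} and~\ref{energy} hold in both settings with the same proofs. We write $\hat Z\subset Y$ for the set lying over $Z$. A point of $\mathbf D$ lies \emph{over} its image under $\hat f$.

A \emph{section} is a function on $\mathbf D$ that is holomorphic off a compact \emph{singular set} in the interior, is a hedgehog on $\partial\mathbf D$, and is balanced at every double point of $\hat f$. Sections form a real vector space, and sections for the sphere lift to the double cover.

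\begin{lem}\label{exist}
There is a section with any prescribed singular parts. It is unique up to an additive constant.
\end{lem}

\begin{proof}
A Laurent series $\sum b_nz^n$ is a hedgehog exactly when
\begin{equation}\label{sym}
nb_n=-(N+n)\,\overline{b_{-N-n}}\qquad(n\in\Z).
\end{equation}
On each disc, a Cauchy integral gives a function with the prescribed singularities that is holomorphic near $\overline\D$. Adding the terms with $n<-N$ required by \eqref{sym} makes it a hedgehog.

Hedgehogs without singularities form a space of real dimension $N+1$ on each disc. By Lemma~\ref{energy}, the balanced ones are the constants. The number of chords is $(N+1)-2$ in the first setting and $2(N+1)-2$ in the second. So the values $\ell_e$ can be corrected arbitrarily.
\end{proof}

Let $D\subset Y$ be a domain with piecewise analytic boundary that does not contain the whole image of a disc. The \emph{trace} of $\partial D$ is the union of $\hat f^{-1}(\partial D)$ and the parameter intervals of all sides of tiles that meet $\partial D$.

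\begin{lem}\label{arg}
Let $u$ be a section with no singularities over $\overline D$.
\begin{enumerate}
\item The values of $u$ over $D$ lie in the convex hull of its values on the trace.
\item Let $\phi$ be holomorphic and univalent near $\overline D$. Suppose that the tiles meeting $\partial D$ have $\phi$-images of diameter less than $\eps$, and that $|u-\phi\circ\hat f|<\eps$ on the trace. Then each value at distance more than $2\eps$ from $\phi(\partial D)$ is taken at most once over $D$ in the interior of $\mathbf D$.
\end{enumerate}
\end{lem}

\begin{proof}
Select a tile if one of its closed sides lies in $D$. Let $\Lambda$ be the sum of $\partial\hat f^{-1}(D)$ and the boundaries of the selected cells.

Any two sides of a triangle meet, so a tile with a side outside $\overline D$ is not selected. It follows that sides missing $\partial D$ do not appear in $\Lambda$. A chord appears only between a selected and an unselected tile. If its double point is in $D$, both adjacent sides of the unselected tile meet $\partial D$. Otherwise both adjacent sides of the selected tile do. So $\Lambda$ consists of parts of the trace and of chords with both ends in the trace.

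By Lemma~\ref{index}(2), the number of solutions of $u=w$ over $D$ is at most the winding number of $u(\Lambda)$ about $w$. This number is zero outside the convex hull in (1). In (2) it equals the winding number of $\phi(\partial D)$.
\end{proof}

\begin{lem}\label{normal}
Let $E\subset Y$ be a compact set lying over $U$, with $Y\setminus(E\cup\hat Z)$ connected. Let $u_N$ be sections whose singular sets lie over $E$. Suppose that their energies are bounded when the area integral omits any given neighbourhood of $E$. Then, after adding constants and passing to a subsequence, there is a holomorphic function $\su$ on $Y\setminus(E\cup\hat Z)$ such that $u_N-\su\circ\hat f\to0$ uniformly over compact sets.
\end{lem}

\begin{proof}
By \eqref{sym}, on each disc
\[
\int|\dot u_N|^2\,d\theta\le\frac{8\pi}N\sum_{n\ge-N/2}n^2|b_n|^2 .
\]
This is bounded in terms of the Dirichlet integral over a fixed annulus $\{1<|z|<1+c\}$.

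Fix $x\in Y\setminus(E\cup\hat Z)$ and a small $t>0$. In a local coordinate, consider the circles about $x$ with radii in $[t,\sqrt t]$. By \eqref{conv}, the $L^2(d\theta)$ norm $\eps_N$ of $\partial_\theta\hat f$ over a neighbourhood of this annulus tends to zero. Regard $u_N$ as a function on $Y$, equal to $w_c$ on the tile of $c$. Its jumps along a circle, summed and then integrated over the radius, are bounded by
\[
\sum_c\int_c|u_N-w_c|\,|\partial_\theta\hat f|\,d\theta=O(\eps_N),
\]
where only parameters over the annulus are counted. Likewise, the oscillations of $u_N$ on the sides meeting a circle, summed and integrated, are at most $\pi\eps_N\|\dot u_N\|_{L^2}$.

The length--area method now gives a circle on whose trace $u_N$ oscillates by at most $C(\log\frac1t)^{-1/2}+o(1)$. By Lemma~\ref{arg}(1), the same bound holds inside the circle. So the sequence is asymptotically equicontinuous, and a subsequence has a continuous limit. The limit is holomorphic off finitely many analytic arcs, hence holomorphic by Morera's theorem.
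\end{proof}

\section{Non-extreme Suffridge Polynomials}\label{nonext}

In this section we prove Theorem~\ref{B}. We describe the pocket and the channel, open a passage along $\partial Z$, and then construct the perturbation.

\subsection{The Pocket and the Path}

\begin{lem}\label{geom}
There exist $\eta>0$, a compact interval $I$ about $\pi/2$ on which $F$ is a regular embedding, a Jordan domain $H$ near the neck and disjoint from $Z$, a sector
\[
S=\{p+t\nu e^{i\sigma}:t\ge0,\ |\sigma|\le\beta\},\qquad|\nu|=1,\quad p\in\partial H\setminus Z,
\]
and a simple piecewise smooth path $\Gamma_0:[0,1]\to\C$ with $\Gamma_0(0)=0$, having the following properties.
\begin{enumerate}
\item $\partial H$ consists of a subarc of $F(I)$ and a polygonal arc, which meet transversally at two \emph{feet}. The domain $H$ misses $S$ and coincides with $\C\setminus S$ near $p$.
\item There are $0<t_1<t_2<t_3<1$ such that $p+\Gamma_0$ lies in $H$ on $(0,t_1)$, in $F(I)$ on $[t_1,t_2]$, and in $T$ on $(t_2,1]$. The path $p-\eta\Gamma_0$ lies in $H$ on $(0,t_3)$ and in $F(I)$ on $[t_3,1]$. The three transition points differ from the feet and the neck.
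\item $\Gamma_0'(1)$ is a negative multiple of $\nu$, and $\Gamma_0'(0)$ makes an angle greater than $4\beta$ with both $\nu$ and $-\nu$.
\item The set $p+\Gamma_0(1)+(1+1/\eta)(\overline H-p)$ lies in $T$ and meets $p+\Gamma_0$ only at its endpoint.
\end{enumerate}
\end{lem}

\begin{proof}
Use Euclidean coordinates $x+iy$ centred at a point of $F(I)\cap\partial Z$ close to the neck. Arrange that $F(I)$ is the graph of a strictly concave function $\varphi$ with $\varphi(0)=\varphi'(0)=0$, that $F(\HH)$ is locally below it, and that the neck has abscissa $x_1>0$.

The two arcs at the neck have nonzero curvature and bend away from each other. So there are $C$ and $L$, independent of $x_1$, with the following property. For $x_2=Cx_1$ and $x_1$ small, $T$ contains the segment $[x_2,L]$, the vertical segment from $x_2$ down to the graph, and the disc of radius $10x_2$ about $L$. Fix $x_1$, take $\eta$ small, and put $p=\eta^2$.

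We describe $P=p+\Gamma_0$ and $P^*=p-\eta\Gamma_0$. The path $P$ runs along the real axis from $p$ to $0$, and then along the graph to abscissa $x_2$. It then rises vertically until $P^*$ reaches the graph. Finally it moves so that $P^*$ runs to the left along the graph, until $\re P=L$. This last part of $P$ is within $O(\eta)$ of $[x_2,L]$. The first segment of $P$, and $P^*([0,t_3])$, lie in
\[
H_0=\{-2\eta x_2\le x\le2p,\ \ \varphi(\min(x,0))\le y\le\eta x_2\}.
\]

We claim that $C(t)=p+(P^*(1)-P^*(t))/(1+\eta)$ avoids $H_0$ for $t<1$. For $t\le t_3$ we have $\re C(t)<-2\eta x_2$. For $t_3\le t<1$, write $x'=\re P^*(1)$ and $C(t)-p=x+iy$. Then $x'\le x<0$. Concavity gives $y\le x\varphi(x')/x'<\varphi(x)$, so $C(t)$ lies below $H_0$.

Let $\nu$ be the direction in which $C$ leaves $p$. It points to the left with slope $\varphi'(x')>0$. For small $\beta$, the sector $S$ meets $H_0$ only at $p$, and (3) holds. Let $H$ be a thin polygonal neighbourhood of $H_0$ with $Z$ and $S$ removed. Then (1) and (2) hold, and $C$ meets $\overline H$ only at $p$. This gives (4), because $(1+1/\eta)(\overline H-p)$ lies within $10x_2-O(\eta)$ of the origin.
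\end{proof}

Let $\mathcal U\subset\Sigma$ be open and nonempty. It contains the normalized exterior map of a Jordan polygon. After a dilation and translation, this polygon surrounds $Z\cup H$ and the semicircle. Remove a short piece of one of its sides, and join the polygon by a vertical segment to $-1+i$. For small $\delta>0$ put
\[
p_\delta=p+2\nu\delta\cot\beta,\qquad a_\pm=p_\delta\pm2i\nu\delta\in\partial H .
\]
Let $\gamma_\delta$ be the arc of $\partial H$ from $a_-$ to $a_+$ that avoids $p$. The opened polygon, the vertical segment, the semicircle, $Z$ and $\gamma_\delta$ form a frame $K_\delta$. If the piece removed from the polygon is short enough, the normalized maps $\Phi$ lie in $\mathcal U$ for all small $\delta$, by Carath\'eodory's theorem.

Let $f=f_{\delta,N}$ be given by Theorem~\ref{bigtile}. It suffices to show that every infinite set of integers $N$ contains arbitrarily large $N$ for which some $f_{\delta,N}\in\mathcal U$ is not extreme. We may therefore pass to subsequences freely, in $N$ for each $\delta$ and then in $\delta$. From now on, limits and $o(1)$ refer to letting \emph{first} $N\to\infty$ and \emph{then} $\delta\to0$.

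The segment $[a_-,a_+]$ cuts $U$ into two parts. Call $z\in\overline{\D^*}$ \emph{outer} if it lies in the closure of the $\Phi$-preimage of the unbounded part.

\subsection{Opening a Passage}
Fix $w_*\in H$ and a Jordan domain $W\supset Z$ with $w_*\notin\overline W$. Let $\eps>0$ be small. By Runge's theorem there is a rational function $\psi$, whose only pole is $w_*$, with $|\psi(w)-iw|<\eps$ near $\overline W$. The constants in $O(\eps)$ below do not depend on $\delta$ or $\psi$.

We work on the sphere, and extend $\dot f$ by $\dot f=-\frac{2i}Nzf'$. Since $m(if)=m(\dot f)=-\rho$ and $\dot f$ is tangential, $v=if-\dot f$ is a section. Let $u_0$ be the section whose only singularity is that of $\psi\circ f$. Compare it with the balanced function
\[
\Psi=\psi\circ f-\dot f-\tfrac{2i}Nf,\qquad m(\Psi)=-\rho\,\big(\im\psi'(f)-1-\tfrac2N\big).
\]
The difference $u_0-\Psi$ is holomorphic on $\overline{\D^*}$. By \eqref{conv} and Lemma~\ref{energy}, its energy is $O(\eps^2)$ for large $N$. The energy of $\Psi$ away from $w_*$ is bounded, since the squared diameters of the tiles add up to at most $\pi\int\rho^2$.

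By Lemma~\ref{normal}, $u_0$ converges to a function $\su_0^\delta$ holomorphic off $Z\cup\{w_*\}$. The difference $\su_0^\delta-\psi$ has Dirichlet integral $O(\eps^2)$, and we normalize it to vanish at $\infty$. Then $u_1=u_0-v$ is $O(\eps)$ on the trace of $\partial W$. By Lemma~\ref{arg}(1),
\begin{equation}\label{u1}
u_0=if-\dot f+u_1,\qquad u_1=O(\eps)\ \text{ over }W .
\end{equation}
In particular $u_0$ is uniformly bounded away from $w_*$.

As a function of $\theta$, the hedgehog $u_1$ satisfies $\dot u_1(\theta)=-e^{2i\theta}\,\overline{\dot u_1(\bar\theta)}$. After an integration by parts, this extends the bound $O(\eps)$ to compact subsets of the $\theta$-plane. Passing to subsequences, we get $u_1\to F_1$, where $F_1$ is entire and $O(\eps)$ on compact sets. We also get $\su_0^\delta\to\su_0$.

For real $s$, let $\cL_s$ be the closed set of limits of values of $f+su_0$ at outer points. It lies within $O(s)$ of $\widehat\C\setminus(H\cup T)$. Put $F_s=F+sF_1$. For small $s$, choose a diffeomorphism $\Theta_s$ of $\C$ that tends to the identity in $C^1$ as $s\to0$ and satisfies
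\[
\Theta_s(w)=w+s\su_0(w)\ \text{ near }p,\qquad
\Theta_s(F(\theta))=(1+is)F_s(\theta+is^2/4)\ \text{ for $\theta$ near }I .
\]
Near $p$, the set $\cL_s$ is contained in $\Theta_s(S)$.

\begin{lem}\label{road}
Fix $\eps$ small. Let $A\subset H\cup T\cup F(I)$ be a compact set avoiding the feet and the neck. For all small $s\ne0$, the set $\Theta_s(F(I)\cup A)$ is disjoint from $\cL_s$.
\end{lem}

\begin{proof}
Put $f_s=f+su_1$. By \eqref{u1} and Lemma~\ref{arg}(2), $f_s$ is injective on the part of $\D^*$ lying over a fixed neighbourhood of $Z$. In particular $F_s$ is univalent on $\HH$. Also
\[
\frac{f+su_0}{1+is}=f_s-\frac s{1+is}\,\dot f+O(\eps s^2)\qquad\text{over }W .
\]
Consider outer points at which this expression converges to a point near $F(I)$.

Suppose first that their parameters $\theta$ tend to $\theta_1\in\overline\HH$. Then $\theta_1$ is near $I$ or near $-\pi/2$. There $\dot F\ne0$ and $\ddot F/\dot F=i+\dot\rho/\rho$. By Taylor's formula the limit is $F_s(\theta_1+\Delta)$, where
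\[
\Delta=-s+is^2-\frac{s^2}2\,\frac{\ddot F}{\dot F}(\theta_1)+O(\eps s^2+|s|^3),\qquad\im\Delta>s^2/3 .
\]
By univalence of $F_s$, this limit is not in $F_s(I+is^2/4)$.

Suppose next that $\theta\to\infty$, so that $\dot f\to0$. If the limit were in $F_s(I+is^2/4)$, the values of $f_s$ would converge to a point within $O(\eps s^2)$ of this arc. That point lies in $F_s(\HH)$. By Hurwitz's theorem, $f_s$ also takes all nearby values at bounded $\theta$. This contradicts injectivity.

So $\Theta_s(F(I))$ misses $\cL_s$. Near a point of $A\cap F(I)$, only the first case can occur, with $\theta_1$ near $I$. There $\cL_s$ lies strictly on the $F(\HH)$ side of $\Theta_s(F(I))$, whereas $\Theta_s(A)$ lies on this arc or on its other side. Away from $F(I)$, the set $A$ is at a positive distance from $\widehat\C\setminus(H\cup T)$.
\end{proof}

Fix $r>0$ such that the disc of radius $5r$ about $p$ avoids $Z\cup\{w_*\}$ and meets each $K_\delta$ only along $\partial S$. Then fix $s>0$ small. Define a path $\Gamma$ by
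\[
p+\Gamma=\Theta_s(p+\Gamma_0)\ \text{ until shortly after }t_2,\qquad
p-\eta\Gamma=\Theta_{-\eta s}(p-\eta\Gamma_0)\ \text{ from shortly before }t_3,
\]
and interpolate in between. Then $\Gamma(0)=s\su_0(p)$. By Lemmas~\ref{geom} and~\ref{road}, the path $p+\omega\Gamma((0,1])$ misses $\cL_{\omega s}$ for both $\omega=1$ and $\omega=-\eta$.

Round the corners of $\Gamma$ and approximate it in $C^1$, keeping its endpoints. We may thus assume that $\Gamma$ is a polynomial, univalent near $[0,1]$, and that it satisfies Lemma~\ref{geom}(3). Choose $\mu$ slightly larger than $1/\eta$, and then $\alpha>0$ small. Put
\[
H_\omega=p+\omega\Gamma(1)+(1+\omega\mu)(\overline H-p),\qquad
C_\omega=\Big\{p+\omega\Gamma\Big(\frac1{1+\zeta^\alpha}\Big):|\arg\zeta|<\pi\Big\}.
\]
The set $C_\omega$ is a thin channel along $p+\omega\Gamma$, with sectors of angle $2\pi\alpha$ at its ends. With these choices,
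\begin{equation}\label{disj}
\cL_{\omega s},\ C_\omega,\ H_\omega\ \text{ are pairwise disjoint for }\omega\in\{1,-\eta\}.
\end{equation}
For $\omega=1$ this follows from Lemma~\ref{geom}(4). For $\omega=-\eta$, the set $H_\omega$ is a tiny copy of $\overline H$ at the end of the path. In both cases $1+\omega\mu$ has the sign of $\omega$, so the channel arrives within the sector omitted by $H_\omega$.

\subsection{The Perturbation}
We now work on the double cover $Y$, with coordinate $\zeta$ and
\[
J(\zeta)=p_\delta+\nu\delta(\zeta-1/\zeta).
\]
Let $Y_1$ be the closure of the component of $Y\setminus J^{-1}(\gamma_\delta)$ that contains $\zeta=\infty$. Both $\Phi$ and $F$ lift to $Y_1$. By \eqref{conv}, $f$ comes near $a_\pm$ only near the parameters $\Phi^{-1}(a_\pm)$. So one of the two lifts of $f$ accumulates only on $Y_1$ as $N\to\infty$. We call its domain the \emph{first disc}. Its points with large $|\zeta|$ are outer, and those with small $|\zeta|$ lie asymptotically over $\overline H$.

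Put $\mathcal A_k=\{\delta/(kr)<|\zeta|<kr/\delta\}$. Within $\mathcal A_4$, the set $Y_1$ is bounded by two curves independent of $\delta$. They are asymptotic to $\arg\zeta=\pm\beta$ at $\infty$ and to $\arg\zeta=\pm(\pi-\beta)$ at $0$. In particular $|\arg\zeta|\le\pi-\beta'$ there, for some $\beta'>0$ depending only on $\beta$. We may assume that $\pi\alpha<\beta'/2$ and $\alpha<1/2$. Define
\[
\chi(\zeta)=\Gamma\Big(\frac1{1+\tilde\zeta^{\alpha}}\Big)-\Gamma(0),\qquad
\tilde\zeta=\frac{\zeta+\delta/r}{1+\delta\zeta/r}.
\]
This function is holomorphic off $E_0=[-r/\delta,-\delta/r]$, which lies over $U$.

Let $u$ be the section with the following singular parts and no others:
\begin{itemize}
\item that of $\chi\circ\hat f$ over $E_0$;
\item that of $su_0$ at the point over $w_*$ with $|\zeta|>1$;
\item that of $\mu f$ at $\zeta=0$.
\end{itemize}
None of these lies on the first disc. So on the first disc, $u$ is an element of $V_0$ plus a constant.

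\begin{lem}\label{shape}
After adding a constant, $u$ converges over $\mathcal A_3\setminus E_0$, as $N\to\infty$, to
\[
\su^\delta=\chi+s\,\su_0^\delta(p+\nu\delta\zeta)-\mu\nu\delta/\zeta+\mathsf e,\qquad
|\mathsf e|+|\zeta\mathsf e'|=o(1)\,(\delta|\zeta|+\delta/|\zeta|).
\]
Moreover, $u=su_0+o(1)$ where $|\zeta|\to\infty$, and $u=\Gamma(1)+\mu(f-p)+o(1)$ where $\zeta\to0$.
\end{lem}

\begin{proof}
Let $\vartheta$ be a smooth real cutoff, equal to $0$ for $|\zeta|\le2$ and to $1$ for $|\zeta|\ge3$. Modify $\chi$ in the discs of radius $\delta$ about $\pm i$ so that it is constant near these points. The result $\tilde\chi$ can be chosen with $\|\nabla(\tilde\chi-\chi)\|_{L^2}=O(\delta)$. Composing functions on $Y$ with $\hat f$, put
\[
\Psi=\vartheta\,su_0+(1-\vartheta)\big(\Gamma(0)+\mu(f-p)\big)+\tilde\chi .
\]
This function is balanced, since $\vartheta$ is real, and $u-\Psi$ is smooth.

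On the support of $\nabla\vartheta$, both $su_0$ and $\Gamma(0)+\mu(f-p)$ tend to $\Gamma(0)$. Hence $\int|\bar\partial(u-\Psi)|^2=o(1)$. The defect of $\Psi$ comes only from $\nabla\vartheta$ and $\nabla\tilde\chi$. Near $\hat Z$ it is $O(\delta^\alpha|\rho|)$. Elsewhere it is at most $C_\delta|\rho|$, and there $\int\rho^2\to0$ as $N\to\infty$. By Lemma~\ref{energy}, $\cE(u-\Psi)=o(1)$.

Lemma~\ref{normal} now gives the limit $\su^\delta$. The function $\mathsf e$ defined by the displayed formula is holomorphic on all of $\mathcal A_4$, and its Dirichlet integral is $o(1)$. Subtracting its constant Laurent coefficient gives the stated bound on $\mathcal A_3$.

The last two relations follow over $\mathcal A_3$, and in particular on the traces of the circles $|\zeta|=2r/\delta$ and $|\zeta|=\delta/(2r)$. The sections $u-su_0$ and $u-\mu f$ have no singularities beyond these respective circles. Lemma~\ref{arg}(1) completes the proof.
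\end{proof}

Fix $\omega\in\{1,-\eta\}$, and put $\phi=J+\omega\su^\delta$.

\begin{lem}\label{ends}
For a large fixed $M$ and all small $\delta$, the map $\phi$ is injective with nonzero derivative on each of the sets $Y_1\cap\mathcal A_3\cap\{|\zeta|\ge M\}$ and $Y_1\cap\mathcal A_3\cap\{|\zeta|\le1/M\}$.
\end{lem}

\begin{proof}
We apply the Noshiro--Warschawski criterion on rectangles in the coordinate $\log\zeta$. The first set lies in $|\arg\zeta|\le2\beta$, where
\[
\zeta\phi'=\nu\delta\zeta-\omega\alpha\Gamma'(0)\,\zeta^{-\alpha}+\text{error}.
\]
The error is small compared with $\delta|\zeta|+|\zeta|^{-\alpha}$, since $s$, $1/M$ and $\delta$ are small. By Lemma~\ref{geom}(3), the two main terms lie in a common sector of angle less than $\pi$. So $\phi$ is injective there.

The second set lies in $|\arg\zeta|\le\pi-\beta'$. There
\[
\phi=\text{const}+\omega\nu\big(A\zeta^\alpha-A'\delta/\zeta\big)+\text{error},\qquad
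A=|\Gamma'(1)|,\quad A'=(1+\omega\mu)/\omega>0 .
\]
The error and its derivative in $\log\zeta$ are arbitrarily small compared with $|\zeta|^\alpha+\delta/|\zeta|$. On each of the rectangles $\pm\arg\zeta\ge-\beta'/2$, the numbers $\zeta^\alpha$ and $1/\zeta$ lie in a sector of angle at most $\pi-\beta'/2$. So $\phi$ is injective on each rectangle. For $|\arg\zeta|\ge\beta'/2$, the imaginary part of $(\phi-\text{const})/(\omega\nu)$ has the sign of $\arg\zeta$. This separates the remaining pairs of points.
\end{proof}

\begin{prop}\label{univ}
For small $\delta$ and then large $N$, the map $g=f+\omega u$ is univalent on the first disc.
\end{prop}

\begin{proof}
Otherwise, along subsequences, there are pairs of distinct points with equal values of $g$. As $N\to\infty$, their lifts tend to points $\zeta_\delta,\zeta'_\delta\in Y_1$. As $\delta\to0$, these tend to $\zeta_*,\zeta'_*\in\widehat\C$.

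By Lemma~\ref{shape}, the limit of the common value lies in $\cL_{\omega s}$ if $\zeta_*=\infty$, and in $H_\omega$ if $\zeta_*=0$. Otherwise it is the point of $C_\omega$ with parameter $\zeta_*$. The same holds for $\zeta'_*$. So $\zeta_*=\zeta'_*$ by \eqref{disj}.

Suppose that $\zeta_\delta$ and $\zeta'_\delta$ both lie in $\mathcal A_3$. Then $\phi(\zeta_\delta)=\phi(\zeta'_\delta)$. For small $\delta$ this forces $\zeta_\delta=\zeta'_\delta$, and $\phi'\ne0$ at this point. If $\zeta_*\in\{0,\infty\}$, this is Lemma~\ref{ends}. Otherwise it holds because $\phi$ converges near $\zeta_*$ to a univalent map. Lemma~\ref{arg}(2), applied to a small disc about $\zeta_\delta$, gives a contradiction.

Suppose that one of the points is outside $\mathcal A_3$ and that $\zeta_*=\infty$. Over $\{|\zeta|\ge2r/\delta\}$ minus a small disc about $w_*$, we have $g=f+O(s)$. The two values of $f$ differ by $O(s)$, which is small compared with $r$. So both points lie over this region, at a definite distance from its boundary. Remove a small neighbourhood of $\infty$ and apply Lemma~\ref{arg}(2) with the univalent map $J$. This gives a contradiction.

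If $\zeta_*=0$, argue in the same way on $\{|\zeta|\le\delta/(2r)\}$, with the univalent map $p+\omega\Gamma(1)+(1+\omega\mu)(J-p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Proposition~\ref{univ}, both $f+u$ and $f-\eta u$ are univalent. They are hedgehogs with the same leading coefficient as $f$. After dropping constant terms and dividing by this coefficient, they belong to $\Sigma_d^*$. By Lemma~\ref{shape}, $u$ is not constant. The identity
\[
f=\frac{\eta}{1+\eta}\,(f+u)+\frac1{1+\eta}\,(f-\eta u)
\]
shows that the Suffridge polynomial $f\in\mathcal U$ is not an extreme point.

For the second assertion, let $\Phi\in\mathcal U$ be the normalized map onto the complement of an opened polygon. It omits a set of zero area. Approximate $\Phi((1+\kappa)z)/(1+\kappa)$, for small $\kappa$, by a Laurent polynomial $G$. In this way we get $G$ univalent on $\overline{\D^*}$, with $\|G-\Phi\|$ as small as we please.

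By \eqref{proj} and Lemma~\ref{index}(1), the normalization $f^\circ$ of $\cP G$ lies in $\Sigma_d^*$ for large $d$, and $\|f^\circ-G\|\to0$. The functional $\langle\,\cdot\,,f^\circ\rangle$ attains its maximum over $\Sigma_d^*$ at some extreme point $f$. This is a Suffridge polynomial by Theorem~\ref{A}(4). By the area theorem,
\[
\|f-f^\circ\|^2\le\|f\|^2-\|f^\circ\|^2\le\pi-\|f^\circ\|^2 .
\]
The right side is small because $\|\Phi\|^2=\pi$. Hence $f\in\mathcal U$.
\end{proof}

\end{document}
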